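\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Bodies with mirror surface indistinguishable from outside}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the inverse scattering problem of geometric optics: to recover a body with mirror surface from the exit positions, exit directions and travelling times of light rays. In the known examples of non-uniqueness the bodies differ only in places that no incoming ray can reach. We show that this is not the only obstruction. We construct two piecewise smooth planar bodies that trap no rays and have the same data, together with analogues in every dimension. We also construct two $C^\infty$ planar bodies with the same data whose illuminated parts are different.
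\end{abstract}

\section{Introduction}

An observer sends light rays at a body with mirror surface and records where, in which direction and when each ray comes back. This record is called the \emph{lens data} of the body, and the problem of lens rigidity asks whether it determines the body. The question comes from inverse scattering. The sojourn times of rays appear as singularities of the scattering kernel of the wave equation \cite{Gu,PS}, so they are natural data for the recovery of an obstacle at high frequencies.

In general the answer is negative. In an example of Livshits \cite[Ch.~5]{Me}, a half-ellipse returns every ray that enters between its foci, and the pockets beyond the foci stay dark. They can be deformed at will without affecting the data. The same mechanism underlies Penrose's unilluminable room (see \cite{Ra}), and Noakes and Stoyanov \cite{NS3} extended the example to higher dimensions. These bodies trap an open set of trajectories, and the part of the boundary that is altered is never touched by a scattered ray.

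On the positive side, Stoyanov \cite{St1} and Noakes and Stoyanov \cite{NS1} showed that, for a generic class of smooth obstacles, equality of the data makes the billiard flows conjugate outside the trapped sets. Finite disjoint unions of strictly convex bodies are determined by their travelling times \cite{NS2,NS4}. So are smooth non-trapping obstacles that satisfy weak non-degeneracy conditions \cite{St2}.

These results leave open whether dark regions are the only source of non-uniqueness. We have not seen this stated as a formal conjecture, but it splits into two precise questions. Is a non-trapping body still determined if it is only piecewise smooth, as is usual in the theory of billiard invisibility \cite{Pl}? And for a smooth body with trapping, is at least the \emph{visible} part of the boundary determined, that is, the part from which scattered rays are reflected? For Riemannian metrics the analogue of the second question has a negative answer: a bump can be moved along a flat cylinder without changing the lens data (see \cite{Cr}). As far as we know, no such example has been given for Euclidean obstacles.

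We answer both questions in the negative. Our starting point is the body invisible from two points of Plakhov and Roshchina \cite{PR2}. There, arcs of conics hand a pencil of rays over from one focus to another, and a closure property of confocal conics makes the later reflections undo the earlier ones. This controls one-parameter families of rays, whereas lens data involve all rays. We therefore use the pencils as the \emph{edges} of two-parameter families. The focal property keeps track of the edges, and the rays between them have to follow.

The last step is the edge-ray principle of nonimaging optics, and it is also the reason why Livshits's example works. Hyperbolic funnels, and reflectors tailored to two families of edge rays, are standard in that field \cite{WMB}. We also use a simple case of the classical fact that reflections in confocal conics commute \cite{Ta}. All the properties of these devices that we need are proved below.

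Our main results are the following two theorems.

\begin{theorem}\label{t1}
For every $d\ge2$ there exist a body $K\subset\R^d$ with piecewise smooth boundary, homeomorphic to a ball, and a flat two-sided mirror $M$ lying outside the interior of $K$, such that $K$ and $K\cup M$ have the same lens data. For both bodies almost every phase point lies on a scattering trajectory; in particular, almost every point on either side of $M$ is visible. If $d=2$, neither body has a trapped trajectory.
\end{theorem}

No body in empty space is invisible in all directions \cite{PR1}. Theorem~\ref{t1} says that, against the background of $K$, the fully illuminated mirror $M$ is invisible from all outside points and in all directions at once. It also shows that the theorem of \cite{St2} does not extend to the class of bodies used in \cite{PR2}.

\begin{theorem}\label{t2}
There exist two bodies $K,L\subset\R^2$ with the same lens data and the following properties. Each is diffeomorphic to a closed disc, and its boundary is a $C^\infty$ curve whose curvature has only simple zeros. The boundary of each contains an arc which is disjoint from the other body and almost every point of which is visible.
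\end{theorem}

The bodies of Theorem~\ref{t2} do trap rays. The cases that our constructions do not cover are listed in Remark~\ref{r:open}. We now turn to the proofs.

\section{Bodies with the same lens data}

We first fix the terminology, and then give the two constructions.

\begin{definition}
A \emph{body} is a compact subset of $\R^d$ with connected complement which is a finite union of domains with piecewise smooth boundary and of pieces of smooth hypersurfaces. The latter reflect on both sides. A billiard trajectory outside the body is not continued past a \emph{singular} point, that is, a corner, an edge, or a point on the border of such a piece.
\end{definition}

\begin{definition}
Fix an open ball containing the bodies under consideration. An \emph{incoming ray} is a point of its boundary together with a unit vector pointing inside. Its trajectory is \emph{scattering} if it leaves the ball after finitely many reflections. Two bodies \emph{have the same lens data} if, for almost every incoming ray, the two trajectories leave the ball at the same point, with the same velocity and at the same time.
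\end{definition}

\begin{definition}
A trajectory is \emph{trapped} if it is defined and bounded for all $t\ge0$. A boundary point is \emph{visible} if some scattering trajectory is reflected at it.
\end{definition}

We use two standard consequences of the invariance of the Liouville measure \cite{CFS,Pl}. The phase points whose trajectories meet a singular point, or make infinitely many reflections in finite time, form a null set. The trajectory of almost every incoming ray is scattering.

We shall also use the following observation. Let $a$ and $b$ be unit vectors in the plane with $a+b\neq0$, and let a particle hit a mirror with a velocity strictly between them, that is, inside the angle less than $\pi$ that they span.
\begin{itemize}
\item[(E1)] If $a+b$ is normal to the mirror, then the \emph{reversed} velocity after the reflection is strictly between $a$ and $b$.
\item[(E2)] If $a+b$ is tangent to the mirror, then the velocity after the reflection is strictly between $a$ and $b$.
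\end{itemize}
In both cases the new vector is the image of the old one under the symmetry that exchanges $a$ and $b$.

\subsection{Construction of a non-trapping body with an invisible mirror}

Let $d=2$. Put $A=(0,0)$, $B=(1,0)$, and let $M$ be the segment $AB$. The function
$$
f(X)=|X-A|+\operatorname{dist}(X,M),\qquad X=(x,y),
$$
is convex, and is $C^1$ outside $M$. We call the convex set $C=\{x\ge0,\ f<4\}$ the \emph{cup}, and the curve $\Gamma=\{x>0,\ f=4\}$ its \emph{wall}. For $x\le1$ the wall consists of the arcs $y=\pm(2-x^2/8)$ of two parabolas with focus $A$. For $x\ge1$ it is an arc of an ellipse with foci $A$ and $B$. Define
$$
K=\big([0,3]\times[-3,3]\big)\setminus C
$$
(see Fig.~\ref{f1}). The cup communicates with the outside through the segment of the line $x=0$ between the corners $(0,\pm2)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\filldraw[fill=gray!25] (0,3)--(3,3)--(3,-3)--(0,-3)--(0,-2)
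 -- plot[domain=0:1] (\x,{-2+\x*\x/8})
 -- plot[domain=-75.52:75.52,samples=60] ({0.5+2*cos(\x)},{1.9365*sin(\x)})
 -- plot[domain=1:0] (\x,{2-\x*\x/8}) -- cycle;
\draw[very thick] (0,0)--(1,0);
\draw[red,->] (-0.9,-2.078)--(0.3,0)--(1.320,1.766)--(0.779,0)--(0.167,-1.996)--(-0.9,0.669);
\draw[red,dashed] (0.3,0)--(1.320,-1.766)--(0.779,0);
\fill (0,0) circle (1.3pt) node[left] {$A$};
\fill (1,0) circle (1.3pt) node[right] {$B$};
\node at (2.4,2.4) {$K$};
\node at (1.95,0.85) {$\Gamma$};
\end{tikzpicture}
\caption{A trajectory outside $K$. When the mirror $M=AB$ is inserted, its middle part is replaced by the dashed line.}
\label{f1}
\end{figure}

For $X\in\Gamma$ let $X^*$ be the point of $M$ nearest to $X$, and put
$$
a=\frac{X-A}{|X-A|},\qquad b=\frac{X-X^*}{|X-X^*|}.
$$
Then $\nabla f(X)=a+b$. Since $a_x>0$ and $b_x\ge0$, the unit normal $n$ pointing out of the cup has $n_x>0$. A reflection changes the velocity $v$ by $-2(v\cdot n)n$, where $v\cdot n>0$. Therefore
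\begin{equation}\label{mono}
v_x\ \text{strictly decreases at every reflection from }\Gamma .
\end{equation}

\begin{lemma}\label{l1}
Suppose that a particle leaves an interior point of $M$ with $v_x>0$ and $v_y\ne0$. Then it is reflected from $\Gamma$ exactly once and comes back to an interior point of $M$ with $v_x<0$.
\end{lemma}

\begin{proof}
The particle moves to the right, so it hits the wall at a point $X$, which is not on the $x$-axis. Here $X^*=(\min\{x,1\},0)$, and the starting point lies strictly between $A$ and $X^*$. Hence $v$ is strictly between $a$ and $b$. By (E1) the reversed velocity after the reflection is also strictly between $a$ and $b$. So the particle heads for a point strictly between $A$ and $X^*$, and has $v_x<0$. It meets nothing on the way, because the cup is convex.
\end{proof}

Let us show that $K$ and $K\cup M$ have the same lens data. A ray that does not enter the cup makes at most one reflection, from a side of the rectangle, and is not affected by $M$. A ray that leaves the cup never returns to $K$.

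Consider a trajectory outside $K$ that enters the cup and avoids $A$, $B$ and the corners $(0,\pm2)$. We have discarded only a null set. The trajectory does not run along the $x$-axis. It also cannot cross $M$ with $v_x=0$, because the parabola would then send it to $A$.

We claim that it crosses $M$ either never, or exactly twice with a single reflection in between. By Lemma~\ref{l1}, a crossing with $v_x>0$ is followed by one reflection and a crossing with $v_x<0$. From then on $v_x$ stays negative by (\ref{mono}), so there is at most one crossing with $v_x>0$. By Lemma~\ref{l1} with time reversed, every crossing with $v_x<0$ is preceded by one reflection and a crossing with $v_x>0$. The claim follows.

If there are no crossings, the trajectory is also a trajectory outside $K\cup M$. If there are two, replace the part between them by its mirror image in the $x$-axis. The new polygonal line obeys the reflection law at the two points of $M$. It also obeys it at the new point of $\Gamma$, since the cup is symmetric. Thus it is the trajectory of the same incoming ray outside $K\cup M$. It has the same length and the same final part, so the lens data coincide.

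Next we show that there is no trapping. A trajectory in the cup with the mirror $M$ turns into a trajectory in the empty cup if every second piece between reflections from $M$ is reflected in the $x$-axis. So it is enough to consider $K$.

Suppose that a trajectory stays in the cup for all $t\ge0$. By (\ref{mono}) and the boundedness of $x$, the component $v_x$ is never negative. It is never zero either, since the next collision would either be at a corner or make it negative. Hence $x$ increases, and from some moment on all reflections take place in a region $x\ge x_0>0$. There $n_x\ge c$ for some $c>0$. The jumps of the velocity at these reflections satisfy
$$
\sum|\Delta v|=\sum\frac{|\Delta v_x|}{n_x}\le\frac1c .
$$
So $v$ converges to a unit vector, which is impossible for a bounded trajectory.

Thus neither body has a trapped trajectory. Applying this in both directions of time, we see that almost every phase point lies on a scattering trajectory.

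To pass to dimension $d\ge3$, put
$$
K_d=\big([0,3]\times[-3,3]\times[-1,2]^{d-2}\big)\setminus\big(C\times(0,1)^{d-2}\big),
\qquad M_d=M\times[0,1]^{d-2}.
$$
Inside the hollow the motion is the product of the planar motion just described, run at constant speed, and of the billiard in a cube. The mirror $M_d$ does not affect the second factor. It does not change the exit point, exit velocity or exit time of the first factor. Hence $K_d$ and $K_d\cup M_d$ have the same lens data. A trajectory can be trapped only if its planar velocity vanishes, and such phase points form a null set. This completes the proof of Theorem~\ref{t1}.

\begin{remark}
The mirror $M$ cannot be replaced by a solid. If almost every phase point lies on a scattering trajectory, then by Santal\'o's formula the integral of the travelling time determines the volume of the body \cite{St3}. On the other hand, we may cut $n$ disjoint cups in one side of a rectangle and insert or omit each mirror independently. This gives $2^n$ non-trapping bodies with the same lens data.
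\end{remark}

\subsection{Construction of two smooth bodies with different visible parts}

The b\-od\-ies will have a closed chamber with a single narrow entrance. The entrance emits a thin family of rays, a distant mirror sends this family exactly back onto itself, and between the two the family passes a pair of mirrors that can be placed in two ways.

Write $e(\theta)=(\cos\theta,\sin\theta)$. We give a directed line the coordinates $(\theta,p)$ if it has direction $e(\theta)$ and equation $x\sin\theta-y\cos\theta=p$. A \emph{bundle} over the interval $(\theta_1,\theta_2)$ is a set of directed lines of the form
$$
\B=\{\theta_1<\theta<\theta_2,\ \ p_1(\theta)<p<p_2(\theta)\},
$$
where $p_1,p_2$ are smooth on $[\theta_1,\theta_2]$, coincide at the endpoints, and satisfy $p_1<p_2$ in between. Their graphs are the \emph{edges} of $\B$.

The entrance is the gap between two \emph{lips} $C_+$ and $C_-$. These are convex bodies with smooth boundaries of positive curvature, symmetric to each other in the $x$-axis. The lowest point of $C_+$ is $(0,h)$, $h>0$, and the segment $\{0\}\times[-h,h]$ is called the \emph{throat}.

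Given $\beta\in(0,\pi/2)$, let $T=(x_T,y_T)$ be the point on the lower side of $\partial C_+$ where the tangent has direction $e(\beta)$. Let $\Gamma_+$ be the arc from $(0,h)$ to $T$, and let $\Gamma_-$ be its mirror image. Let $g$ be the function whose graph is $\Gamma_+$ followed by the tangent half-line at $T$, and put
$$
G=\{x\ge0,\ |y|\le g(x)\}.
$$

\begin{lemma}\label{l2}
There exist an arbitrarily small $\beta>0$, lips $C_\pm$, and a bundle $\B_0$ over $(-\beta,\beta)$ containing the $x$-axis, such that the billiard outside $C_+\cup C_-$ has the following properties.

(a) A particle that crosses the throat from left to right remains in $G$ and keeps moving to the right. In the region $x>x_T$ it moves along a line of $\B_0$.

(b) A particle that moves backwards along a line of $\B_0$ in the region $x>x_T$ remains in $G$ and keeps moving to the left for as long as it has not crossed the throat.
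\end{lemma}

\begin{lemma}\label{l3}
Let $X_0$ be a point on the line $(\theta_0,p_0)$, let $U$ be a neighbourhood of $X_0$, and let $0<m<X_0\cdot e(\theta_0)$. Suppose that a bundle $\B$ lies sufficiently close to $(\theta_0,p_0)$, and that its edges satisfy $|p_j'|\le m$. Then there is a smooth arc $\Sigma\subset U$ with nonzero curvature such that

(a) every line in the closure of $\B$ crosses $\Sigma$ exactly once, transversally and at an interior point;

(b) a particle that arrives at $\Sigma$ along a line of $\B$ is reflected backwards along a line of $\B$.
\end{lemma}

Both lemmas are proved in the Appendix.

We now describe the pair of mirrors. A point of the line $(\theta,p)$ can be written as $p\,(\sin\theta,-\cos\theta)+t\,e(\theta)$, so that $(\theta,p,t)$ are coordinates in phase space. Consider the circle of radius $\rho>|p|$ centred at the origin. A reflection from its inner side takes place at $t=\sqrt{\rho^2-p^2}$, and one from its outer side at $t=-\sqrt{\rho^2-p^2}$. They act, respectively, by
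$$
(\theta,p,t)\ \mapsto\ \Big(\theta\pm2\arccos\frac p\rho,\ \ p,\ \ t\mp2\sqrt{\rho^2-p^2}\Big).
$$
Combine a reflection from the inner side of the circle of radius $2$ with one from the outer side of the circle of radius $\sqrt2$. In either order, the resulting map of lines is
$$
\Psi(\theta,p)=(\theta+\gamma(p),\,p),\qquad
\gamma(p)=2\arccos\frac p2-2\arccos\frac p{\sqrt2},
$$
and the total jump of $t$ is the same.

For the line $(\theta,p)=(0,1)$, that is, $y=-1$, both orders can be realized (see Fig.~\ref{f2}). With the small circle first, the reflection points are
$$
P_1=(-1,-1),\qquad P_2=(-1,-\sqrt3).
$$
With the large circle first, they are
$$
Q_1=(\sqrt3,-1),\qquad Q_2=\Big(\frac{1+\sqrt3}2,\ \frac{1-\sqrt3}2\Big).
$$
In both cases the particle leaves along the line $(\pi/6,1)$. Let $X_0$ be the point of this line with $t=5$, and let $Z=(-10,-1)$. The polygonal lines
$$
\pi_K=ZP_1P_2X_0,\qquad \pi_L=ZQ_1Q_2X_0
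$$
have no self-intersections. Note that $P_1$ lies inside a segment of $\pi_L$, and $Q_2$ lies inside a segment of $\pi_K$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray,dotted] (0,0) circle (2);
\draw[gray,dotted] (0,0) circle (1.4142);
\draw[red] (-4,-1)--(-1,-1)--(-1,-1.732)--(4.830,1.634);
\draw[blue,dashed] (-1,-1)--(1.732,-1)--(1.366,-0.366);
\draw[very thick,red] (217:1.4142) arc (217:233:1.4142);
\draw[very thick,red] (234:2) arc (234:246:2);
\draw[very thick,blue] (324:2) arc (324:336:2);
\draw[very thick,blue] (337:1.4142) arc (337:353:1.4142);
\draw[very thick] (4.95,1.41) to[bend right=8] (4.70,1.85);
\node[above] at (-3.4,-1) {from $Z$};
\node at (-0.75,-0.7) {$P_1$};
\node at (-1.25,-2.05) {$P_2$};
\node at (2.1,-1.2) {$Q_1$};
\node at (1.0,-0.2) {$Q_2$};
\node at (5.25,1.8) {$X_0$};
\end{tikzpicture}
\caption{Two pairs of circular mirrors with the same effect on all rays near the line $y=-1$.}
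\label{f2}
\end{figure}

Take short arcs of the circles around $P_1$ and $P_2$, and call them the \emph{relay of $K$}. Short arcs around $Q_1$ and $Q_2$ form the \emph{relay of $L$}. Each arc meets its polygonal line only at the corresponding vertex, and the reflections there are not tangential. So a particle that starts near $Z$ on a line $\ell$ close to $(0,1)$ makes exactly two reflections in either relay, and leaves along $\Psi(\ell)$. Since the jumps of $t$ agree, we have the following property.
\begin{itemize}
\item[$(*)$] Two such particles with the same initial state, one passing each relay, have the same position and velocity at every moment after both have made their two reflections. By reversibility, the same holds for passages in the opposite direction.
\end{itemize}

Take the lips and the bundle of Lemma~\ref{l2}, shrink them by a factor $\varepsilon$, and translate the centre of the throat to $Z$. We keep the notation $G$, $\Gamma_\pm$, and call the new bundle $\B$. Its edges are
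$$
p=\cos\theta-10\sin\theta+\varepsilon p_j(\theta),\qquad |\theta|\le\beta,
$$
where $p_j$ are the edges of $\B_0$. We choose first $\beta$ and then $\varepsilon$ small. Then $\B$ is as close to $(0,1)$ as we wish, and along its edges $dp/d\theta$ is close to $-10$. Hence the derivative of the new direction $\theta+\gamma(p)$ with respect to $\theta$ is close to
$$
1-10\gamma'(1)=1-10\Big(2-\frac2{\sqrt3}\Big)<-7 .
$$
So $\Psi$ takes the edges of $\B$ to two smooth graphs over the new direction, with slopes less than $2$ in modulus. These graphs have common endpoints and no other common points. Being a homeomorphism of the strip $|p|<\sqrt2$, the map $\Psi$ takes $\B$ onto the region between them. Thus $\Psi(\B)$ is a bundle close to $(\pi/6,1)$. Lemma~\ref{l3} with $m=2$ gives an arc $\Sigma$ near $X_0$ that reflects this bundle onto itself.

It remains to assemble the bodies. Join the two lips by a thin strip. It leaves each lip along the line $x=-10$, away from the throat, and then follows the right half of the circle of radius $100$ centred at $Z$. After smoothing we get a C-shaped body diffeomorphic to a disc. It encloses a chamber whose only entrance is the throat, and it is common to $K$ and $L$.

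Let $N_K$ be the closed set formed by the part of $G$ with $x\le-5$ and by the paths that continue the lines in the closure of $\B$ through the relay of $K$ up to $\Sigma$. It lies in a thin neighbourhood of $\pi_K$. It touches the lips only along $\Gamma_\pm$, and it approaches each of the two relay arcs and $\Sigma$ from one side only. Thicken these three arcs on the other side to small smooth discs.

Since $\pi_K$ is a simple line with one end on the throat and the other inside the chamber, it does not separate the chamber. We can therefore join the three discs to the wall of the chamber by disjoint thin strips that avoid $N_K$, and smooth the joints. The result is the body $K$, diffeomorphic to a disc. The body $L$ is built in the same way from $\pi_L$, with the same arc $\Sigma$.

The curvature is nonzero on $\Gamma_\pm$, on $\Sigma$ and on the relay arcs. A small generic perturbation of the rest of the boundary makes all zeros of the curvature simple. Outside the chamber we use the same perturbation for $K$ and for $L$.

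Let us compare the two trajectories of an incoming ray. They coincide until they cross the throat. By Lemma~\ref{l2}(a) they then stay together in $G$, and if they get past the lips they move along a line $\ell\in\B$. By $(*)$ they reach $\Sigma$ along $\Psi(\ell)$, at the same point and at the same time. By Lemma~\ref{l3} they are reflected backwards along a line $\Psi(\ell')$ with $\ell'\in\B$. Using $(*)$ again, they emerge together from the relays, moving backwards along $\ell'$. By Lemma~\ref{l2}(b) they stay together in $G$ until they cross the throat again, if they ever do. No other part of the chamber is touched.

The argument can be repeated at every later visit to the chamber. So one trajectory is scattering if and only if the other is, and in that case their exit points, velocities and times agree. Hence $K$ and $L$ have the same lens data.

Finally, the ray that comes from the left along $y=-1$ passes through the throat and hits $K$ at $P_1$. The nearby incoming rays hit $K$ near $P_1$. They are smoothly parametrized by the point and the angle of this reflection, and almost all of them are scattering. By Fubini's theorem almost every point of a short arc of $\partial K$ around $P_1$ is visible. This arc is disjoint from $L$, because $P_1$ lies inside a free segment of $\pi_L$. The same argument applies to $\partial L$ near $Q_2$. Theorem~\ref{t2} is proved.

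\begin{remark}
If the two relay discs of $L$ are left unattached, the lens data do not change. Then $K$ is connected, while $L$ has three components, each containing visible points. So the lens data do not determine the number of visible components either.
\end{remark}

\begin{remark}\label{r:open}
The bodies in Theorem~\ref{t1} are not smooth. Those in Theorem~\ref{t2} are planar, and the unlit part of the chamber traps a set of positive measure. We do not know whether a \emph{smooth} body with a trapped set of measure zero is always determined by its lens data. Nor do we know whether Theorem~\ref{t2} holds for $d\ge3$. Rotation about an axis, which is used in \cite{PR2}, does not help directly, since the skew rays have to be controlled as well.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l2}]
Consider the hyperbola with foci $F_\pm=(0,\pm1)$ and vertices $(0,\pm h)$, where $0<h<1$. Take a point $P$ on its upper branch with $x>0$ and $y>1$. Let $C_+$ be a smooth convex body with positive curvature whose boundary contains the arc of this branch between $P$ and the point symmetric to $P$ in the $y$-axis. Let $C_-$ be the mirror image of $C_+$ in the $x$-axis.

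Let a point $Y$ move to the right along $\partial C_+$, starting from $(0,h)$. Denote by $\tau$ the angle of the tangent at $Y$, and by $\iota$ the angle of the vector $Y-F_-$. Initially $\tau=0$ and $\iota=\pi/2$. The angle $\tau$ increases with positive derivative, and $\iota$ decreases as long as $\tau<\iota$. Let $T$ be the first point at which $\tau=\iota$, and let $\beta>0$ be their common value. On the hyperbola $\tau<\iota$, so $T$ comes after $P$ and $\beta<\iota(P)$. Hence $\beta$ is as small as we like if $h$ is small and $P$ is far away.

\emph{The edge rays.} The ray from $F_-$ to a point $Y\in\Gamma_+$ is reflected in the direction $\theta=2\tau-\iota$. This angle increases, with positive derivative, from $-\pi/2$ to $\beta$. Denote the reflected half-line, starting at $Y$, by $R_+(\theta)$. Let $R_-(\theta)$, $-\beta\le\theta\le\pi/2$, be the mirror image of $R_+(-\theta)$.

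By the focal property, $R_+(\theta)$ lies on a line through $F_+$ as long as $Y$ is on the hyperbola. Since $P$ is higher than $F_+$, this covers all $\theta\le0$. By symmetry,
\begin{equation}\label{focal}
R_-(\theta)\ \text{lies on a line through }F_-\quad\text{for }0\le\theta\le\pi/2 .
\end{equation}
In particular, the tangent half-line $R_+(\beta)$ is contained in $R_-(\beta)$, and likewise $R_-(-\beta)\subset R_+(-\beta)$.

For $0\le\theta<\beta$ the line of $R_+(\theta)$ does not pass through $F_-$, because the reflection is neither tangential nor normal. By (\ref{focal}) and symmetry, the lines of $R_+(\theta)$ and $R_-(\theta)$ are therefore distinct for $|\theta|<\beta$. For $\theta=0$ they are $y=1$ and $y=-1$, so by continuity the first always lies above the second. They depend smoothly on $\theta\in[-\beta,\beta]$ and coincide at the endpoints. Hence the lines with direction $|\theta|<\beta$ that lie strictly between them form a bundle $\B_0$, and it contains the $x$-axis.

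\emph{Two fields of directions.} The half-lines $R_+(\theta)$ are pairwise disjoint. Indeed, let $\theta<\theta'$, with starting points $Y$ and $Y'$. The angle of the chord $YY'$ is between $\tau(Y)>\theta$ and $\beta<\theta+\pi$. So $Y'$ lies strictly to the left of the directed line of $R_+(\theta)$. The direction $e(\theta')$ also points to the left of that line, since $0<\theta'-\theta<\pi$.

These half-lines fill the region $\{x\ge0,\ y\le g(x)\}$. The part $x=0$ is $R_+(-\pi/2)$. On a vertical line with $x>0$, the height of the intersection with $R_+(\theta)$ increases continuously from $-\infty$ to $g(x)$.

Thus every $X\in G$ lies on exactly one half-line $R_+(\theta_+(X))$, and on exactly one half-line $R_-(\theta_-(X))$. The functions $\theta_\pm$ are continuous, by uniqueness and compactness. Say that a direction $\theta$ at $X\in G$ is \emph{inner} if
$$
\theta_+(X)<\theta<\theta_-(X).
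$$
Every inner direction points to the right. We need four further facts.

(i) On the throat $\theta_\pm=\mp\pi/2$, so every direction pointing to the right is inner.

(ii) On the side $R_+(\beta)$ of $G$ we have $\theta_+=\theta_-=\beta$, so there are no inner directions. The same holds on the side $R_-(-\beta)$.

(iii) At a point of $\Gamma_+$ we have $\theta_+=2\tau-\iota$, and $\theta_-=\iota$ by (\ref{focal}). The tangent bisects these two directions, so by (E2) a reflection from $\Gamma_+$ preserves the set of inner directions. The same holds for $\Gamma_-$.

(iv) Consider a straight segment in $G$ with direction $\theta$. If $\theta$ is inner at one of its points, it is inner at all of them. Otherwise, by continuity and symmetry, we may assume that $\theta=\theta_+(X)$ at some point $X$ of the segment. Then the segment lies on the line of $R_+(\theta)$. If $\theta<\beta$, this line is inside the lip just behind the starting point of $R_+(\theta)$, so the whole segment lies in $R_+(\theta)$. If $\theta=\beta$, it lies in $R_-(\beta)$ for the same reason. In both cases $\theta$ is inner at no point of the segment, which is a contradiction.

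By (ii)--(iv), a trajectory with an inner direction stays in $G$ and keeps an inner direction. This holds forwards in time, and also backwards in time until the trajectory crosses the throat.

Finally, let $X\in G$ have abscissa greater than $x_T$. It lies on or below $R_-(\beta)$ and on or above $R_+(-\beta)$. So $\theta_-(X)\le\beta$ and $\theta_+(X)\ge-\beta$, and every inner direction at $X$ satisfies $|\theta|<\beta$. For such $\theta$, the inequality $\theta>\theta_+(X)$ says that $X$ is below $R_+(\theta)$, and $\theta<\theta_-(X)$ says that $X$ is above $R_-(\theta)$. Hence $\theta$ is inner at $X$ if and only if the line through $X$ with direction $\theta$ belongs to $\B_0$. Moreover, for $x>x_T$ every line of $\B_0$ lies in $G$, being between $R_-(\theta)$ and $R_+(\theta)$. Together with (i), this proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Choose $m<m'<m''<X_0\cdot e(\theta_0)$. Take a small $\eta\in(0,\pi/8)$ and a small disc $D\subset U$ centred at $X_0$, such that $X\cdot e(\theta)>m''$ for all $X\in D$ and all $\theta$ in $I=[\theta_0-\eta,\theta_0+\eta]$. Extend the edges $p_1,p_2$ smoothly to $I$ with $|p_j'|\le m'$, and put
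$$
\Phi_j(X,\theta)=x\sin\theta-y\cos\theta-p_j(\theta),\qquad j=1,2 .
$$
Then
$$
\partial_\theta\Phi_j=X\cdot e(\theta)-p_j'(\theta)>m''-m'>0 .
$$
If $D$ is small enough and $\B$ is close enough to $(\theta_0,p_0)$, then $|\Phi_j(X,\theta_0)|<(m''-m')\eta$ on $D$. Hence $\Phi_j(X,\cdot)$ has a unique zero $\vartheta_j(X)\in I$, and it depends smoothly on $X$.

Let $\B$ be a bundle over $(\theta_1,\theta_2)$. For $\theta\in(\theta_1,\theta_2)$, the line through $X$ with direction $\theta$ belongs to $\B$ if and only if $\Phi_1>0>\Phi_2$, that is,
$$
\vartheta_1(X)<\theta<\vartheta_2(X).
$$
Suppose that this holds for some $\theta$. Since $p_1=p_2$ at $\theta_2$, we have $\Phi_2(X,\theta_2)=\Phi_1(X,\theta_2)>0$, and so $\vartheta_2(X)<\theta_2$. Similarly $\vartheta_1(X)>\theta_1$. Thus, at a point $X$ of a line of $\B$, the lines of $\B$ through $X$ are exactly those with directions strictly between $\vartheta_1(X)$ and $\vartheta_2(X)$.

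Let $\Sigma$ be the integral curve through $X_0$, in $D$, of the field of lines perpendicular to $e\big((\vartheta_1+\vartheta_2)/2\big)$. Its normal makes an angle of at most $\eta$ with $e(\theta_0)$. So $\Sigma$ runs across $D$ as a graph of small slope over the diameter perpendicular to $e(\theta_0)$. This gives (a) when $\B$ is close to $(\theta_0,p_0)$. The normal of $\Sigma$ bisects $e(\vartheta_1)$ and $e(\vartheta_2)$, so (b) follows from (E1).

To find the curvature, differentiate $\Phi_j(X,\vartheta_j(X))=0$ with respect to arc length along $\Sigma$:
$$
\big(X\cdot e(\vartheta_j)-p_j'(\vartheta_j)\big)\,\dot\vartheta_j=\dot y\cos\vartheta_j-\dot x\sin\vartheta_j .
$$
The right-hand sides are nonzero and have the same sign for $j=1,2$, because $\Sigma$ is almost perpendicular to both directions. Therefore the curvature $(\dot\vartheta_1+\dot\vartheta_2)/2$ does not vanish.
\end{proof}

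\end{document}
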